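\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pt}{\partial}
\newcommand{\dd}{{\rm\,d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Forced rapid dissipation of Navier--Stokes flows\\ in the presence of walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much a compactly supported force can speed up the energy decay of a viscous fluid with no-slip boundary. Around an arbitrary obstacle, in dimension two or three, every localized flow, however large, can be given any algebraic decay rate. An arbitrarily small force, made of finitely many fixed profiles supported in a prescribed ball, is enough. In the half-space $\R^3_+$ there is instead a universal barrier: for generic compactly supported data, no force of this kind, whatever its size, yields a regular flow with energy $o(t^{-15/2})$. The barrier is due to the steady streaming generated along the wall.
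\end{abstract}

\noindent\textbf{Key words:} Navier--Stokes equations, Energy decay, Control force, Exterior domain, Half-space.\\
\textbf{MSC(2020):} 35Q30; 76D05; 76D55.

\section{Introduction}

Let $\Omega\subset\R^n$ be an unbounded domain. We deal with the problem
\begin{equation*}\tag{NS}
\left\{
\begin{aligned}
&\pt_t u-\Delta u+u\cdot\nabla u+\nabla\pi=f,\qquad \nabla\cdot u=0
&&\text{in }\Omega\times(0,\infty),\\
&u=0&&\text{on }\pt\Omega\times(0,\infty),\\
&u(\cdot,0)=a&&\text{in }\Omega,
\end{aligned}\right.
\end{equation*}
where $u$ is the velocity, $\pi$ the pressure and $f$ a control force. Our question is how fast the energy $\|u(t)\|_2^2$ can be made to decay when $f$ has compact support in space and time.

In the whole space, localized data lead to the rate $t^{-(n+2)/2}$ \cite{W}, and a faster decay requires finitely many algebraic relations \cite{MSc}. Unforced flows that satisfy them have been obtained from symmetries \cite{B} and from invariant manifolds \cite{GW}. Brandolese and Okabe \cite{BO1,BO2} proposed to enforce these relations by a compactly supported force, and reached $o(t^{-(n+2)/2})$ for small data. Brandolese and Pageard \cite{BP} have since obtained every algebraic rate for small data with vanishing moments, using a force that is localized in space and acts for all times. These control results rely on the explicit kernels of $\R^n$.

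A wall creates vorticity and exerts on the fluid a force that is not known in advance. In an exterior domain this force slows down the decay \cite{K,HM1}, and the examples of fast decay that we know of assume a symmetric obstacle \cite{HM2}. In $\R^3_+$ the usual rate of the energy is $t^{-5/2}$, and the leading asymptotic profile is described in \cite{FM}. We are not aware of earlier results on forced rapid dissipation in either geometry.

We prove that the answer depends on the shape of the wall. If the wall is bounded, every algebraic rate can be reached. This requires neither smallness, nor symmetry, nor moment conditions, and the force can be as weak as one wishes. If the wall is a plane in $\R^3$, the nonlinear term leaves behind a far field of definite sign. Any further stirring can only reinforce it, and the energy cannot be $o(t^{-15/2})$. So the principle that underlies \cite{GW,BO2,BP}, namely that each decay rate costs only finitely many conditions, survives around any obstacle but fails in the half-space.

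\section{Statement of the main results}

We write $H=L^2_\sigma(\Omega)$, $\PP$ for the Leray projector, $A$ for the Stokes operator and $V=D(A^{1/2})=H\cap H^1_0$. The space $L^2_s$ has norm $\|\jb{x}^sv\|_2$, where $\jb{x}=(1+|x|^2)^{1/2}$. By $\curl v$ we mean the matrix $(\pt_jv_i-\pt_iv_j)$. We always put
\[
\zeta=\curl u,\qquad g=\zeta u=u\cdot\nabla u-\tfrac12\nabla|u|^2,
\]
so that
\begin{equation}\label{eq:abs}
\pt_tu+Au=\PP(f-g),\qquad \pt_t\zeta-\Delta\zeta=\curl(f-g).
\end{equation}
A solution is \emph{strong} on a time interval if it is continuous with values in $V$ and locally square integrable with values in $D(A)$.

An \emph{exterior domain} is a connected open set whose complement is the closure of a nonempty smooth bounded open set. A \emph{Leray solution} is a weak solution that satisfies the strong energy inequality and, for each $T$, is bounded on $\{|x|>R\}\times(0,T)$ for some $R$. Such a solution exists for every $a\in D(A)$. For $n=2$ it is the unique strong solution. For $n=3$ one takes a suitable weak solution, which is strong for short times and regular for large $|x|$; see \cite{CKN,SW,MSo}.

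\begin{theorem}\label{th:ext}
Let $\Omega\subset\R^n$ be an exterior domain, $n=2$ or $3$. Let $\cB$ be a ball with closure in $\Omega$, and let $N>0$. There is a finite-dimensional space $E$ of smooth divergence-free fields, compactly supported in $\cB$, with the following property.

Let $a\in D(A)$, with $\curl a\in L^2_s$ for all $s$. Let $\bar u$ be a Leray solution of the unforced problem, and let $T_0,\delta>0$. Then there exist $T\ge T_0$ and a force $f\colon\R^+\to E$, with compact support in $[T,\infty)$ and
\[
\|f\|_{L^2(\R^+;E)}+\|f\|_{L^\infty(\R^+;E)}<\delta,
\]
for which {\rm(NS)} has a solution $u$ that equals $\bar u$ on $[0,T]$, is strong on $[T,\infty)$, and satisfies
\[
\|u(t)\|_2+\|u(t)\|_\infty=\mathcal O(t^{-N})\qquad\text{as }t\to+\infty.
\]
\end{theorem}

The profiles depend only on $\Omega$, $\cB$ and $N$. They have zero mean, so the force is of divergence form, as in \cite{BO2}. The time interval on which it acts depends on the flow and cannot be prescribed in our construction.

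In the half-space $\R^3_+=\{z>0\}$ we write $x=(x',z)$, and $v=(v',v_3)$ for vector fields.

\begin{theorem}\label{th:half}
Let $\Omega=\R^3_+$. Let $a\in C_c^\infty(\overline\Omega)$ be divergence-free and zero on $\pt\Omega$, with
\begin{equation}\label{eq:shear}
\int_{\R^2}\pt_za'(x',0)\dd x'\ne0.
\end{equation}
Let $f$ be bounded together with all its space derivatives, and supported in a compact subset of $\Omega\times[0,\infty)$. Assume that $\int_\Omega f'(x,t)\dd x=0$ for small $t$. If $u$ is a global strong solution of {\rm(NS)}, then
\[
\limsup_{t\to+\infty}\;t^{15/2}\,\|u(t)\|_2^2>0.
\]
\end{theorem}

Condition \eqref{eq:shear} says that the initial friction on the wall has a nonzero resultant. It is an open and dense condition, and it allows arbitrarily small data. The assumptions on $f$ cover the forces of Theorem~\ref{th:ext}, and all smooth forces $\nabla\cdot F$ with $F$ compactly supported in $\Omega\times[0,\infty)$. We do not prove that the exponent $15/2$ can be approached; this is left open.

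\paragraph{Overview of the proofs.}
Section~\ref{sec:w} gathers weighted estimates in exterior domains. Section~\ref{sec:hardy} replaces moment conditions by a Hardy inequality with finite-rank remainder. It shows that any localized field, once corrected by an element of $E$, lies in the range of a high power of $A$. In Section~\ref{sec:force} we raise this power by small steps. As in \cite{BP}, the force absorbs the obstructing part of the nonlinear term at each instant. The new point is that each further obstruction is removed slowly, by a force of size $1/T$ acting for a time $T$; this is what allows large data. A Lyapunov--Perron argument, of the kind used in \cite{GW}, then switches the force off.

For Theorem~\ref{th:half}, Section~\ref{sec:far} shows that far from the origin the flow is a potential dipole with a Stokes boundary layer. In Section~\ref{sec:stream} we compute the action of the nonlinear term of this layer on a large-scale test flow, and find that its time integral has a sign. For time-periodic flows this effect is the classical steady streaming of Rayleigh and Schlichting; see \cite{R}.

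\section{Weighted estimates in exterior domains}\label{sec:w}

In Sections~\ref{sec:w}--\ref{sec:force}, $\Omega$ is an exterior domain. We fix $R_0\ge1$ such that the obstacle and $\overline\cB$ lie in $\{|x|<R_0\}$, and a smooth function $\theta$ equal to $0$ for $|x|\le R_0$ and to $1$ for $|x|\ge2R_0$. We use the following known facts:
\begin{align}
\|\nabla^2v\|_2&\lesssim\|Av\|_2+\|\nabla v\|_2,\label{eq:hey}\\
\|e^{-tA}v\|_\infty&\lesssim(t^{-3/4}+t^{-1/2})\|v\|_2,\label{eq:inf}\\
\|\jb{x}^{-s}v\|_2&\lesssim\|\nabla v\|_2\qquad(v\in H^1_0(\Omega),\ s>1).\label{eq:har}
\end{align}
For \eqref{eq:hey} see \cite{H}. It implies \eqref{eq:inf} when $n=3$; for $n=2$ see \cite{DS}. Estimate \eqref{eq:har} is Hardy's inequality. Moreover, an unforced Leray solution is strong for large times, and
\begin{equation}\label{eq:grad}
\|\nabla\bar u(t)\|_2=o(t^{-1/2}).
\end{equation}
For $n=2$ this is proved in \cite{KO}. For $n=3$ it follows from the energy inequality and from the estimate $y'\lesssim y^2+y^3$ for $y=\|\nabla\bar u\|_2^2$, see \cite{H}.

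\begin{lemma}\label{lem:loc}
\begin{itemize}
\item[i)] If $s>0$, $v\in H$ and $\curl v\in L^2_{s+1}$, then $v=\PP b$ for some $b$ with $\|b\|_{L^2_s}\lesssim\|v\|_2+\|\curl v\|_{L^2_{s+1}}$.
\item[ii)] Let $u$ be a weak solution on $[0,T]$, bounded for $|x|>R$, with a force that vanishes for $|x|>R$. If $\curl a\in L^2_s$, then $\zeta(t)$ is bounded in $L^2_s(\{|x|>2R\})$ on $[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
i) For $|x|>R_0$ put $b_0(x)=-\int_1^\infty\lambda(\curl v)(\lambda x)\,x\dd\lambda$. Minkowski's inequality gives $\|b_0\|_{L^2_s}\lesssim\|\curl v\|_{L^2_{s+1}}$. We have
\[
\lambda(\curl v)(\lambda x)\,x=\pt_\lambda[\lambda v(\lambda x)]-\nabla[x\cdot v(\lambda x)],
\]
and $\lambda v(\lambda\cdot)\to0$ in $L^2(|x|>R_0)$ as $\lambda\to\infty$. Hence $v-b_0=\nabla q$ for $|x|>R_0$. Normalize $q$ to have zero mean on $\{R_0<|x|<2R_0\}$ and take $b=v-\nabla(\theta q)$.

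ii) Let $\tilde\theta$ vanish for $|x|\le R$ and equal $1$ for $|x|\ge2R$. By \eqref{eq:abs}, $\tilde\theta\zeta$ solves a heat equation in $\R^n$ with source in $L^2(0,T;H^{-1})$. For a bounded weight $w$ with $|\nabla w|\lesssim w$, the energy estimate gives
\[
\tfrac{\rm d}{{\rm d}t}\|w\tilde\theta\zeta\|_2^2\lesssim\|w\tilde\theta\zeta\|_2^2+\|w\zeta\|_{L^2(|x|<2R)}^2 .
\]
Apply Gronwall's lemma and let $w$ increase to $\jb{x}^s$.
\end{proof}

Let $\cR_\sigma\subset H$ be the range of $A^{\sigma/2}$. These spaces decrease as $\sigma$ grows, and are invariant under $e^{-tA}$. When $b\in L^2_s$ and $\PP b\in\cR_\sigma$, we put
\[
[b]_{s,\sigma}=\|b\|_{L^2_s}+\|A^{-\sigma/2}\PP b\|_2 .
\]

\begin{lemma}\label{lem:semi}
Let $0\le r,\sigma\le s$, $\epsilon>0$ and $v(t)=e^{-tA}\PP b$. Then
\[
\begin{aligned}
\|v(t)\|_2&\lesssim\jb{t}^{-\sigma/2}[b]_{s,\sigma},\\
\|v(t)\|_\infty&\lesssim t^{-3/4}\jb{t}^{1/4-\sigma/2}[b]_{s,\sigma},\\
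\|\curl v(t)\|_{L^2_r}&\lesssim t^{-1/2}\jb{t}^{(r-\sigma)/2+\epsilon}[b]_{s,\sigma}.
\end{aligned}
\]
If $a\in V$ and $t\le1$, we also have
\[
t^{1/4}\|e^{-tA}a\|_\infty+\|\curl e^{-tA}a\|_{L^2_s}\lesssim\|a\|_2+\|\curl a\|_{L^2_s}.
\]
\end{lemma}

\begin{proof}
The spectral theorem gives the first bound and $\|\nabla v(t)\|_2\lesssim t^{-1/2}\jb{t}^{-\sigma/2}[b]_{s,\sigma}$. The second bound follows from \eqref{eq:inf}. Let $\rho=8R_0\jb{t}^{1/2+\epsilon/(r+1)}$. In $\{|x|<\rho\}$, the third bound follows from the estimate of $\nabla v$. Outside, we put $\omega=\curl v$ and use
\[
\theta\omega(t)=e^{t\Delta}(\theta\curl b)+\int_0^te^{(t-\tau)\Delta}\Bigl[\omega\Delta\theta-2\sum_j\pt_j(\omega\,\pt_j\theta)\Bigr](\tau)\dd\tau .
\]
By the Gaussian decay of the heat kernel, the integral term and the part of $b$ located in $\{|x|<\rho/2\}$ contribute to the norm in $L^2_r(|x|>\rho)$ less than any power of $\jb{t}^{-1}$. The rest of $b$ contributes at most $Ct^{-1/2}\rho^{r-s}\|b\|_{L^2_s}$. This proves the third bound. The last assertion follows from the same formula, from $\|\nabla e^{-tA}a\|_2\le\|\nabla a\|_2$, and from \eqref{eq:hey} with Agmon's inequality.
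\end{proof}

\section{A Hardy inequality with finite-rank remainder}\label{sec:hardy}

Let $\Omega_\rho=\Omega\cap\{|x|<\rho\}$, and let $\mathcal V$ be the space of smooth divergence-free fields with compact support in $\cB$. On $\mathcal V$ we have $A=-\Delta$. The next proof uses a compactness method in the spirit of \cite{AL}.

\begin{proposition}\label{pro:hardy}
Let $\sigma>0$ with $2\sigma\notin\Z$. There exist $\chi_1,\dots,\chi_d\in\mathcal V$ such that, for all $\varphi\in\bigcap_kD(A^k)$,
\begin{equation}\label{eq:H}
\sup_{\rho\ge R_0}\rho^{-\sigma}\|\varphi\|_{L^2(\Omega_\rho)}\lesssim\|A^{\sigma/2}\varphi\|_2+\sum_{i=1}^d|(\varphi,\chi_i)|.
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on the integer part of $\sigma/2$. Take a sequence $(\chi_i)$ that is dense in $\mathcal V$ for the $L^2$-norm. If $\sigma>2$, we include in it the Laplacians of the fields obtained for $\sigma-2$.

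Suppose that \eqref{eq:H} fails for every $d$. Then there are $\varphi_j$ for which the left-hand side equals $1$, while $\|A^{\sigma/2}\varphi_j\|_2\to0$ and $(\varphi_j,\chi_i)\to0$ for each $i$. Choose $\rho_j\ge R_0$ with $\|\varphi_j\|_{L^2(\Omega_{\rho_j})}\ge\rho_j^\sigma/2$. Let $\psi_j={\bf1}_{[0,\rho_j^{-2}]}(A)\varphi_j$ and fix an integer $p>\sigma/2$. Then
\begin{equation}\label{eq:low}
\|\varphi_j-\psi_j\|_2=o(\rho_j^\sigma),\qquad\|A^p\psi_j\|_2=o(\rho_j^{\sigma-2p}).
\end{equation}
The Stokes pressure is harmonic, so in $\Omega$ we have the elliptic equation
\begin{equation}\label{eq:poly}
(-\Delta)^{p+1}\psi_j=-\Delta A^p\psi_j .
\end{equation}
After extraction, there are two cases.

\smallskip\noindent\emph{First case: $\rho_j\to\infty$.}
Extend $\psi_j$ by zero and put $\tilde\psi_j(x)=\rho_j^{n/2-\sigma}\psi_j(\rho_jx)$. For each $r>0$ we have $\limsup_j\|\tilde\psi_j\|_{L^2(|x|<r)}\le r^\sigma$. In particular, no mass concentrates at the origin. By \eqref{eq:low}, \eqref{eq:poly} and interior regularity, a subsequence converges in $L^2_{\rm loc}(\R^n)$ to a field $\psi\neq0$ such that
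\[
\Delta^{p+1}\psi=0\ \text{ in }\R^n\setminus\{0\},\qquad\|\psi\|_{L^2(|x|<r)}\le r^\sigma\ \text{ for all }r>0 .
\]
Thus $\psi$ is tempered and $\Delta^{p+1}\psi$ is supported at the origin. So $\psi$ is the sum of a polynomial and of finitely many derivatives of the fundamental solution. Away from the origin it is therefore a finite sum of terms $|x|^k(\log|x|)^iY(x/|x|)$ with $k\in\Z$. As $\sigma-n/2\notin\Z$, the bound for large $r$ forces $k<\sigma-n/2$, and the bound for small $r$ forces $k>\sigma-n/2$. Hence $\psi=0$, a contradiction.

\smallskip\noindent\emph{Second case: $\rho_j$ is bounded.}
Now $\psi_j$ is bounded in each $L^2(\Omega_\rho)$, and so is $A\psi_j$. For $\sigma<2$ this holds because $\|A\psi_j\|_2\le\|A^{\sigma/2}\varphi_j\|_2$. For $\sigma>2$ we apply the induction hypothesis to $A\psi_j$, using $(A\psi_j,\chi)=-(\psi_j,\Delta\chi)$. Interior regularity then bounds $\psi_j$ in $H^2$ on annuli contained in $\Omega$, and so it bounds the associated pressure there, up to a constant. Testing the Stokes system with $\psi_j$ times a cut-off function, we find that $\psi_j$ is bounded in each $H^1(\Omega_\rho)$.

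A subsequence converges in each $L^2(\Omega_\rho)$ to a divergence-free field $\psi\ne0$ that vanishes on $\pt\Omega$. By \eqref{eq:poly}, $\psi$ is analytic in $\Omega$. It is orthogonal to $\mathcal V$, so $\curl\psi=0$ in $\cB$, and then in all of $\Omega$. The extension of $\psi$ by zero belongs to $H^1_{\rm loc}(\R^n)$ and has zero divergence and curl. It is harmonic and vanishes on the obstacle, so $\psi=0$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:Pi}
Let $s>\sigma>0$ with $2\sigma\notin\Z$. There is a bounded linear map $\Pi$ from $L^2_s$ to a finite-dimensional subspace of $\mathcal V$ such that $\PP b-\Pi b\in\cR_\sigma$ and $[b-\Pi b]_{s,\sigma}\lesssim\|b\|_{L^2_s}$. For $\sigma=1$ the same holds with $\Pi=0$.
\end{lemma}

\begin{proof}
Summing over dyadic shells, $|(b,\varphi)|$ is bounded by $\|b\|_{L^2_s}$ times the right-hand side of \eqref{eq:H}. The Riesz theorem in $H\times\R^d$ provides $w\in H$ and $c\in\R^d$, depending linearly and boundedly on $b$, such that
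\[
(b,\varphi)=(w,A^{\sigma/2}\varphi)+\sum_ic_i(\chi_i,\varphi).
\]
Put $\Pi b=\sum c_i\chi_i$. Then $\PP b-\Pi b=A^{\sigma/2}w$. For $\sigma=1$, use \eqref{eq:har} in place of \eqref{eq:H}.
\end{proof}

\section{Constructing the force around an obstacle}\label{sec:force}

Fix an irrational $\eta\in(0,\frac1{10})$ and put $\sigma_j=1+j\eta$ for $j\ge0$. Let $\Pi_j$ be the map of Lemma~\ref{lem:Pi} for $\sigma=\sigma_j$ and $s=\sigma_{j+1}$, with $\Pi_0=0$. Let $E_j$ be the sum of the ranges of $\Pi_0,\dots,\Pi_j$.

We first make a large flow small in a strongly weighted norm.

\begin{proposition}\label{pro:large}
Let $a,\bar u,T_0,\delta$ be as in Theorem~\ref{th:ext}, and let $j\ge0$. There exist $T\ge T_0$, a force $f\colon\R^+\to E_j$ vanishing on $[0,T)$, with $\|f\|_{L^2\cap L^\infty}<\delta$, and a solution $u$, equal to $\bar u$ on $[0,T]$ and strong afterwards, such that
\[
\|u(t)\|_2+\|\zeta(t)\|_{L^2_{\sigma_{j+2}}}\to0\qquad\text{as }t\to+\infty.
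\]
\end{proposition}

\begin{proof}
We construct by induction pairs $(u,f)$ that have, in addition, the following property for some $T_1\ge\max(T,1)$:
\begin{equation}\tag{H$_j$}
\|u(t)\|_\infty\lesssim t^{-3/4}\ \text{ and }\ f=\Pi_jg\ \text{ for }t\ge T_1,\qquad u(T_1)\in\cR_{\sigma_j}.
\end{equation}
By Lemma~\ref{lem:loc}, $u(T_1)=\PP b$ with $b$ in any prescribed $L^2_s$, and $\zeta(t)$ is locally bounded in every $L^2_s$ for $t\ge T_1$.

\medskip\noindent\emph{First step: initialization.}
Take $f=0$, $u=\bar u$ and $T_1=T$ large. Then $u(T_1)\in\cR_1$ by Lemma~\ref{lem:Pi}. Since $\PP g=\PP\nabla\cdot(u\otimes u)$,
\[
\|u(t)\|_2\lesssim\jb{t-T_1}^{-1/2}+\int_{T_1}^t(t-\tau)^{-1/2}\|u(\tau)\|_4^2\dd\tau .
\]
By \eqref{eq:grad}, $\|u\|_4^2\lesssim\tau^{-3/4}$ if $n=3$, and $\|u\|_4^2=o(\tau^{-1/2})\|u\|_2$ if $n=2$. In both cases we get $\|u(t)\|_2\lesssim t^{-1/4}$. Duhamel's formula on $[t/2,t]$, with \eqref{eq:inf} and \eqref{eq:grad}, then gives
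\[
\|u(t)\|_\infty\le Ct^{-3/4}+o(1)\sup_{[t/2,t]}\|u\|_\infty .
\]
Hence $\|u(t)\|_\infty\lesssim t^{-3/4}$, and (H$_0$) holds.

\medskip\noindent\emph{Second step: consequences of {\rm(H$_j$)}.}
Put $r=\sigma_{j+2}$ and abbreviate $[\,\cdot\,]=[\,\cdot\,]_{r,\sigma_j}$. As $\sigma_j\ge1$ and $(r-\sigma_j)/2=\eta$, Lemma~\ref{lem:semi} bounds the three norms of $v(t)=e^{-tA}\PP F$ as follows:
\begin{equation}\label{eq:ker}
\jb{t}^{1/2}\|v(t)\|_2+t^{3/4}\jb{t}^{1/4}\|v(t)\|_\infty+t^{1/2}\jb{t}^{-1/8}\|\curl v(t)\|_{L^2_r}\lesssim[F].
\end{equation}
For $t\ge T_1$ the source in \eqref{eq:abs} is $F=\Pi_jg-g$, and $[F]\lesssim t^{-3/4}Z$ with $Z=\|\zeta\|_{L^2_r}$. So, for $t\ge2T_1$,
\[
Z(t)\lesssim t^{-3/8}+t^{1/8}\int_{T_1}^t(t-\tau)^{-1/2}\tau^{-3/4}Z(\tau)\dd\tau .
\]
The part $\tau>T'$ of the last term is at most $Ct^{-3/8}(T')^{-1/8}\sup_{\tau\le t}\tau^{3/8}Z(\tau)$. It can be absorbed if $T'$ is large. Therefore
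\begin{equation}\label{eq:Z}
Z(t)\lesssim t^{-3/8},\qquad[F(t)]\lesssim t^{-9/8}.
\end{equation}
By \eqref{eq:ker}, we also have $\|u(t)\|_2\to0$. Thus (H$_j$) implies the limit in the statement.

\medskip\noindent\emph{Third step: from {\rm(H$_j$)} to {\rm(H$_{j+1}$)}.}
Write $\Pi'=\Pi_{j+1}$, and let $S\ge2T_1$ be large. We keep $u$ and $f$ on $[0,S]$. Put
\[
c=\Pi'\Bigl(b+\int_{T_1}^SF(\tau)\dd\tau\Bigr).
\]
If $\PP h\in\cR_{\sigma_j}$, then $\Pi'h=\PP h-(\PP h-\Pi'h)\in\cR_{\sigma_j}$ and $[\Pi'h]\lesssim[h]$. So $[c]$ is bounded independently of $S$, by \eqref{eq:Z}. For $t>S$ we replace the force by
\[
f=\Pi'g-S^{-1}{\bf1}_{[S,2S]}(t)\,c .
\]
The equation for $t\ge S$ becomes
\begin{equation}\label{eq:fp}
u(t)=u_L(t)-\int_S^te^{-(t-\tau)A}(\PP g-\Pi'g)\dd\tau,
\end{equation}
where
\[
u_L(t)=e^{-(t-T_1)A}\PP b+\int_{T_1}^Se^{-(t-\tau)A}\PP F\dd\tau-\frac1S\int_S^{\min(t,2S)}e^{-(t-\tau)A}c\dd\tau .
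\]
We use the norm $\|u\|_*=\sup_{t\ge S}\bigl(t^{7/8}\|u\|_\infty+t^{3/8}\|\curl u\|_{L^2_r}\bigr)$. The sources in $u_L$ have $[\,\cdot\,]$-norm $\mathcal O(1/\tau)$ and bounded time integral, uniformly in $S$. By \eqref{eq:ker}, $\|u_L\|_*\le C$ with $C$ independent of $S$. Next, $[g-\Pi'g]\lesssim\tau^{-5/4}\|u\|_*^2$. So the quadratic term in \eqref{eq:fp} comes from a bilinear map of norm $\mathcal O(S^{-1/4})$. For large $S$ the contraction principle gives a solution with $\|u\|_*\le2C$. It is strong because $g\in L^2_tL^2_x$. The new force is $\mathcal O(1/t)$ on $[S,\infty)$, uniformly in $S$, so the bound $\|f\|_{L^2\cap L^\infty}<\delta$ persists if $S$ is large.

It remains to check that $u(2S)\in\cR_{\sigma_{j+1}}$. Modulo this space, the integral in \eqref{eq:fp} vanishes, and $\PP b$ and $\PP F$ can be replaced by $\Pi'b$ and $\Pi'F$. For $\chi\in\cR_{\sigma_j}$ we have
\[
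e^{-tA}\chi-\chi=-A\int_0^te^{-\tau A}\chi\dd\tau\in\cR_{\sigma_j+2}\subset\cR_{\sigma_{j+1}}.
\]
So the semigroups can be dropped from $u_L(2S)$, which leaves $c-c=0$. This proves (H$_{j+1}$), with $2S$ in place of $T_1$.
\end{proof}

For small data, a force acting during a unit time is enough.

\begin{proposition}\label{pro:small}
Let $j\ge1$, $\sigma=\sigma_j$, $s=\sigma_{j+1}$. If $a\in V$ and $\kappa=\|a\|_2+\|\curl a\|_{L^2_{s+1}}$ is small enough, there is $f\in C_c^\infty((0,1);E_j)$, with $\|f\|_{L^\infty}\lesssim\kappa$, for which {\rm(NS)} has a global strong solution satisfying $\|u(t)\|_2+\|u(t)\|_\infty=\mathcal O(t^{-\sigma/2})$.
\end{proposition}

\begin{proof}
Put $\Pi=\Pi_j$, $\lambda=(\sigma+1)/2$, and let $p\ge1$ be the integer with $p<\lambda<p+1$. We work with the norm
\[
\|u\|_X=\sup_{t>0}\Bigl(\jb{t}^{\sigma/2}\|u\|_2+t^{1/4}\jb{t}^{\lambda-1/2}\|u\|_\infty+\jb{t}^{3/8}\|\curl u\|_{L^2_s}\Bigr).
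\]
Then $\|g(\tau)\|_{L^2_s}\le\gamma(\tau)\|u\|_X^2$, where $\gamma(\tau)=\tau^{-1/4}\jb{\tau}^{1/4-\lambda}$.

Choose $\rho_0,\dots,\rho_{p-1}\in C_c^\infty(0,1)$ with $\int\rho_i(t)t^k\dd t=\delta_{ik}$ for $k<p$. Put $\rho(t,\tau)=\sum_i\tau^i\rho_i(t)$ and
\[
K(t,\tau)={\bf1}_{\{t>\tau\}}e^{-(t-\tau)A}-\int_0^t\rho(t',\tau)e^{-(t-t')A}\dd t' .
\]
Write $a=\PP b$ with $\|b\|_{L^2_s}\lesssim\kappa$. The equation
\begin{equation}\label{eq:LP}
\begin{split}
u(t)={}&e^{-tA}(a-\Pi b)-\int_0^te^{-(t-\tau)A}(\PP g-\Pi g)\dd\tau\\
&+K(t,0)\Pi b-\int_0^\infty K(t,\tau)\Pi g(\tau)\dd\tau
\end{split}
\end{equation}
is the integral form of (NS) with the force
\[
f(t)=-\rho(t,0)\Pi b+\int_0^\infty\rho(t,\tau)\Pi g(\tau)\dd\tau .
\]
This integral converges because $p<\lambda$. Lemmas~\ref{lem:semi} and~\ref{lem:Pi}, together with $\lambda>1$, bound the first line of \eqref{eq:LP} in $X$ by $C(\kappa+\|u\|_X^2)$.

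For the second line, let $|\cdot|$ stand for $\|\cdot\|_2$, $\|\cdot\|_\infty$ or $\|\curl\cdot\|_{L^2_s}$, and let $\mu$ be $-\frac12$, $-\frac34$ or $\frac s2-1+\frac1{20}$ respectively. Let $\chi$ be a unit vector of $E_j$. The field $A^i\chi$ belongs to $\mathcal V\cap\cR_{2i+1}$, so Lemma~\ref{lem:semi} gives $|A^ie^{-tA}\chi|\lesssim\jb{t}^{\mu-i}$. We expand $t'\mapsto e^{-(t-t')A}\chi$ to order $p-1$ at $t'=0$. For $t\ge4$, the moment conditions on $\rho$ yield
\[
|K(t,\tau)\chi|\lesssim
\begin{cases}
t^{\mu-p}\jb{\tau}^p&\text{if }\tau\le t/2,\\
t^\mu(\tau/t)^{p-1}+{\bf1}_{\{\tau<t\}}\jb{t-\tau}^\mu&\text{if }\tau>t/2 .
\end{cases}
\]
For $t\le4$ we have $|K(t,\tau)\chi|\lesssim\jb{\tau}^{p-1}$. As $\mu>-1$ and $p<\lambda<p+1$, it follows that
\[
|K(t,0)\chi|+\int_0^\infty|K(t,\tau)\chi|\,\gamma(\tau)\dd\tau\lesssim\jb{t}^{\mu+1-\lambda}.
\]
The three exponents are $-\frac\sigma2$, $\frac14-\lambda$ and $\frac\eta2-\frac9{20}<-\frac38$. So the second line of \eqref{eq:LP} is also bounded in $X$ by $C(\kappa+\|u\|_X^2)$. The same estimates hold for the associated bilinear map, and the contraction principle applies.
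\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Choose $j\ge1$ with $\sigma_j\ge2N$, then $J\ge j$ with $\sigma_{J+2}\ge\sigma_{j+1}+1$. Put $E=E_J$. Apply Proposition~\ref{pro:large} with the index $J$ and with $\delta/2$. At a sufficiently late time, $\|u\|_2+\|\zeta\|_{L^2_{\sigma_{j+1}+1}}$ is as small as we wish. At that time we switch the force off and continue with the force and the solution of Proposition~\ref{pro:small}.
\end{proof}

\section{The far field above a plane wall}\label{sec:far}

From now on $a$, $f$ and $u$ are as in Theorem~\ref{th:half}. Arguing by contradiction, we assume that
\begin{equation}\label{eq:hyp}
\|u(t)\|_2=o(t^{-15/4}).
\end{equation}
We put $k=(-\Delta')^{1/2}$, where $\Delta'$ is the horizontal Laplacian, and $\bar\phi(z,t)=\int_{\R^2}\phi\dd x'$. With $\zeta'=\pt_zu'-\nabla'u_3$, we have
\begin{equation}\label{eq:g}
g'=u_3\zeta'+\zeta_{12}\,(u_2,-u_1),\qquad g_3=-\zeta'\cdot u'.
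\end{equation}

Let $L=L(t)=\max(1,\sqrt t)$. For a function $\phi(x,t)$ put $\phi_t(y)=\phi(Ly,t)$. We write $\phi\in\cD^\gamma_\alpha$ if, for all $\epsilon>0$, all multi-indices $\nu$ and \emph{all} $m$,
\[
\bigl\|\jb{y_3}^m\pt_{y'}^\nu\phi_t(y',\cdot)\bigr\|_{L^2(\R^+)}\lesssim\jb{t}^{-\alpha+\epsilon}\jb{y'}^{-\gamma}.
\]
We write $\phi\in\cG^\gamma_\alpha$ if, for all $\epsilon>0$, all $\nu$ and \emph{some} $m$,
\[
|\pt_{y'}^\nu\phi_t(y)|\lesssim\jb{t}^{-\alpha+\epsilon}\jb{y_3}^m\jb{y'}^{-\gamma}.
\]
Clearly $\cD^\gamma_\alpha\cdot\cG^{\gamma'}_{\alpha'}\subset\cD^{\gamma+\gamma'}_{\alpha+\alpha'}$. Also, $\phi\in\cG^\gamma_\alpha$ as soon as $\phi\in\cD^\gamma_\alpha$ and $\pt_z\phi\in\cD^\gamma_{\alpha+1/2}$.

\begin{lemma}\label{lem:start}
We have $u\in\cG^0_{9/2}\cap\cG^{1/16}_0$ and $\zeta\in\cD^0_5$.
\end{lemma}

\begin{proof}
Horizontal derivatives preserve the boundary condition. So the usual $H^1$ energy estimate, applied inductively to $\pt_{x'}^\nu u$, bounds these derivatives in $V$ on bounded time intervals. For large $t$, rescale $[t/2,t]$ to unit length. The rescaled solution is small in $L^2$ by \eqref{eq:hyp}, hence in $H^1$ after a short time. The same estimates then bound all its horizontal derivatives in $H^1$, linearly in terms of its $L^2$-norm. Thus
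\begin{equation}\label{eq:smooth}
\|\pt_{y'}^\nu u_t\|_{H^1}\lesssim\jb{t}^{-9/2},\qquad\|\pt_{y'}^\nu\zeta_t\|_2\lesssim\jb{t}^{-5}.
\end{equation}
Here, as above, the index $t$ denotes the rescaled function. In particular $u\in\cG^0_{9/2}$ and $\int_0^\infty\|u\|_\infty^2\dd t<\infty$.

Let $a$ and $f$ vanish for $z\ge z_0$, and put $w_m=(z-z_0)_+^m$. For $m\ge1$, the vorticity equation gives
\[
\tfrac{\rm d}{{\rm d}t}\|w_m\zeta\|_2^2\lesssim\|u\|_\infty^2\|w_m\zeta\|_2^2+\|w_{m-1}\zeta\|_2^2 .
\]
(Here and below the weights are first truncated.) Hence $\|w_m\zeta\|_2\lesssim L^m$, so that $\|\jb{y_3}^m\zeta_t\|_2\lesssim1$ for all $m$. Interpolation with \eqref{eq:smooth} and Sobolev's embedding in $y'$ give $\zeta\in\cD^0_5$.

Finally, $u\cdot\nabla u\in L^2(\R^+;L^{3/2})$. By maximal regularity for the Stokes system \cite{GS}, $\nabla\pi$ lies in the same space, so $\pi\in L^2(\R^+;L^3)$. For $w=\jb{x}^{1/4}$ we have $\nabla w\in L^6\cap L^\infty$, and
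\[
\tfrac{\rm d}{{\rm d}t}\|wu\|_2^2\lesssim\|u\|_2^2+\|wu\|_2\bigl(\|u\|_\infty\|u\|_2+\|\pi\|_3+\|wf\|_2\bigr).
\]
Hence $\|\jb{y}^{1/4}u_t\|_2\lesssim\jb{t}$. We interpolate this bound with \eqref{eq:smooth} on unit cubes, once to gain horizontal derivatives and once to pass to the supremum in $y_3$. This gives $u\in\cG^{1/16}_0$.
\end{proof}

Let $\cS F$ be the solution of the Dirichlet heat equation in $\R^3_+$ with source $F$ and zero initial datum. For $c\in\R^2$ we define the dipole potential
\[
h[c](x')=-\frac{c\cdot x'}{2\pi|x'|^3}.
\]
It is the kernel of the operator $k^{-1}\nabla'\cdot$, applied to $c$.

\begin{lemma}\label{lem:lin}
Let $\gamma>0$, $\alpha=1+\frac12\min(\gamma,2)$, and $F\in\cD^\gamma_\beta$ with $\beta>\alpha+1$. In this lemma, $u$ denotes the solution of the Stokes system with source $F$ and zero initial datum. Then
\[
u\in\cG^{\min(\gamma,3)}_\alpha,\qquad\zeta\in\cD^{\min(\gamma,3)}_{\alpha+1/2},\qquad\zeta_{12}\in\cD^\gamma_{\alpha+1/2}.
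\]
Assume $\gamma\ge5$, and put $I(t)=\int_0^\infty\overline{\cS F'}\dd z$. Let $\ell(z,t)\in\R^2$ be the decaying solution of
\begin{equation}\label{eq:ell}
\pt_t\ell=\pt_z^2\ell,\qquad\ell(0,t)=-I(t),\qquad\ell(z,0)=0,
\end{equation}
and put
\[
M=I+\ell,\qquad U=\nabla'h[M],\qquad W=-\int_0^z\nabla'\cdot U .
\]
Then, in the region $|x'|\ge L$, the differences $u'-U$, $u_3-W$ and $\zeta'-\pt_zU$ satisfy the bounds of $\cG^4_2$, $\cG^5_2$ and $\cD^4_{5/2}$ respectively.
\end{lemma}

\begin{proof}
\emph{First step: a solution formula.}
We use a variant of Ukai's formula \cite{U}. Let $F_s(x',z,t)=F(x',z+s,t)$ and
\[
\begin{gathered}
v=\cS F',\qquad\Lambda=\int_0^\infty e^{-sk}\bigl(k^{-1}\nabla'\cdot\cS F'_s+\cS F_{s,3}\bigr)\dd s,\\
\Xi=\int_0^ze^{-(z-z')k}\bigl(k\Lambda-k^{-1}\nabla'\cdot v\bigr)(z')\dd z' .
\end{gathered}
\]
We claim that
\begin{equation}\label{eq:ukai}
u'=v+\nabla'(\Lambda-\Xi),\qquad u_3=k\,\Xi .
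\end{equation}
This field vanishes on the wall and at $t=0$. It is divergence-free because $(\pt_z+k)\Xi=k\Lambda-k^{-1}\nabla'\cdot v$. With $\mathcal H=\pt_t-\Delta$ we have $(\pt_z-k)\mathcal H\Lambda=-k^{-1}\nabla'\cdot F'-F_3$, and this gives $\mathcal Hu-F=\nabla\mathcal H(\Lambda-\Xi)$. The claim follows by uniqueness at each horizontal frequency. As a consequence,
\begin{equation}\label{eq:ukai2}
\zeta'=\pt_zv+\nabla'\bigl(\pt_z\Lambda-k\Lambda+k^{-1}\nabla'\cdot v\bigr),\qquad\zeta_{12}=\pt_2v_1-\pt_1v_2 .
\end{equation}

\smallskip\noindent\emph{Second step: the heat equation.}
We show that $\cS F\in\cD^\gamma_\alpha$ and $\pt_z\cS F\in\cD^\gamma_{\alpha+1/2}$. For $t\le1$ this is immediate from the Gaussian bounds. For $t>1$, $(\cS F)_t$ is the value at time $1$ of the solution with source $\tilde F(y,\tau)=tF(\sqrt t\,y,t\tau)$. The times $\tau\in[\frac12,1]$ contribute the amplitude $t^{1-\beta+\epsilon}\le t^{-\alpha}$.

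For $\tau<\frac12$, put $\delta=L(t\tau)/\sqrt t$. Then
\[
\int_0^\infty y_3\jb{y_3}^m|\tilde F|\dd y_3\lesssim t\jb{t\tau}^{-\beta+\epsilon}\,\delta^2\jb{y'/\delta}^{-\gamma}.
\]
At the times $1-\tau\in[\frac12,1]$, the Dirichlet heat kernel and its $x$-derivatives are bounded by $Cy_3e^{-c|x-y|^2}$. The convolution of $\jb{y'/\delta}^{-\gamma}$ with a Gaussian is $\mathcal O(\delta^{\min(\gamma,2)}\jb{y'}^{-\gamma})$, up to a logarithm if $\gamma=2$. So these times contribute the amplitude
\[
t^\epsilon\int_0^{1/2}t\jb{t\tau}^{-\beta}\delta^{2\alpha}\dd\tau\lesssim t^{-\alpha+\epsilon}.
\]
The same proof applies to $F_s$, and gives an extra factor $\jb{s/L}^{-m}$ for any $m$.

\smallskip\noindent\emph{Third step: horizontal multipliers.}
Let $\varpi(\xi)$ be homogeneous of degree $d\ge1$ and smooth for $\xi\ne0$. The kernel $K_s(y')$ of $\varpi(D')e^{-sk}$ is homogeneous of degree $-2-d$ in $(y',s)$, and smooth for $s\ge0$ away from the origin. Near $y'=0$ it is a distribution of finite order, uniformly in $s$. Let $\phi$ and all its derivatives be $\mathcal O(\jb{y'}^{-\gamma})$. Splitting the convolution according to whether the integration variable has modulus less than $|y'|/2$, we get
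\[
\begin{aligned}
K_s*\phi&=\mathcal O\bigl(\jb{y'}^{-\min(\gamma,2+d)}\bigr),\\
K_s*\phi&=K_0(y')\int\phi+\mathcal O\bigl(\jb{s}|y'|^{-3-d}\bigr)\qquad\text{if }\gamma\ge3+d,\ |y'|\ge1 .
\end{aligned}
\]
This also holds for $\phi$ with values in a weighted $L^2(\R^+)$. Note that $K_0$ vanishes away from the origin when $\varpi$ is a polynomial.

We apply these estimates in the variables $y$. Apart from $v$ and $\pt_zv$, all terms of $u'$ and $\zeta'$ in \eqref{eq:ukai}--\eqref{eq:ukai2} carry a multiplier of degree at least $1$. For $u_3=-\int_0^z\nabla'\cdot u'$ the degree increases by one. Only $\Xi$ fails to decay in $z$, and it does not appear in \eqref{eq:ukai2}. This proves the first assertion.

If $\gamma\ge5$, the only non-polynomial multiplier of degree $1$ is $\nabla'k^{-1}\nabla'\cdot$. We obtain the stated expansions with
\[
M=\int_0^\infty\overline{\cS F'_s}\dd s+\int_0^z\bar v .
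\]
The first term vanishes at $z=0$. It solves the one-dimensional heat equation with source $\int_z^\infty\overline{F'}$, and so does $\int_z^\infty\bar v$. Their difference is $M-I$, which therefore solves \eqref{eq:ell}.
\end{proof}

We return to the solution $u$ of (NS). Fix $\chi\in C_c^\infty([0,\infty))$ with $\chi(0)=1$. Then $u-\chi(t)a$ solves the Stokes system with zero datum and source
\begin{equation}\label{eq:F}
F=f-g-\chi'a+\chi\Delta a .
\end{equation}
The field $\chi a$, and all the terms of $F$ except $g$, belong to every class.

\begin{proposition}\label{pro:far}
We have $F\in\cD^6_{9/2}$, so that the expansions of Lemma~\ref{lem:lin} hold for $u$. Moreover,
\begin{equation}\label{eq:gg}
g'\in\cD^7_{45/8},\qquad g_3\in\cD^6_{45/8},
\end{equation}
and, for all $m$ and $\epsilon>0$,
\begin{equation}\label{eq:ll}
|I(t)|+\jb{z/L}^m|\ell(z,t)|\lesssim\jb{t}^{-9/8+\epsilon}.
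\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:start}, $F\in\cD^{1/16}_5$. Whenever Lemma~\ref{lem:lin} applies with exponents $\gamma$ and $\alpha$, it gives $F\in\cD^{2\min(\gamma,3)}_{2\alpha+1/2}$, and this class satisfies its assumption again. After finitely many steps we reach $F\in\cD^6_{9/2}$.

We now combine the expansions with Lemma~\ref{lem:start}. Let $t\ge1$. We omit the factors $t^\epsilon$ and the weights in $y_3$. We know that
\[
|u_t|\lesssim t^{-9/2},\qquad|u'_t-U_t|\lesssim t^{-2}|y'|^{-4}\quad(|y'|\ge1).
\]
The two bounds agree on the circle $|y'|=t^{5/8}$. As $U$ is homogeneous of degree $-3$ in $x'$, we deduce $|U_t|\lesssim t^{-21/8}|y'|^{-3}$. Using the first bound inside this circle and the second one outside, we get $u'\in\cG^3_{21/8}$. The same argument gives $\zeta'\in\cD^3_{25/8}$, with the corresponding bound for $\pt_zU$. The bounds on $U$ and $\pt_zU$ are bounds on $M$ and $\pt_zM$, and they imply \eqref{eq:ll}.

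Next, $|W_t|\lesssim t^{-21/8}|y'|^{-4}$ and $|(u_3-W)_t|\lesssim t^{-2}|y'|^{-5}$. We use these for $|y'|\ge t^{1/2}$, and the bound $t^{-9/2}$ otherwise, to get $u_3\in\cG^4_{5/2}$. Finally $\zeta_{12}\in\cD^6_{5/2}\cap\cD^0_5\subset\cD^4_{10/3}$. Now \eqref{eq:gg} follows from \eqref{eq:g}.
\end{proof}

\section{Steady streaming and conclusion of the proof of Theorem~\ref{th:half}}\label{sec:stream}

We need a backward Stokes flow that does not see the region where the force acts, but does see a tail $|x'|^{-7}$ along the wall. In this section $r$ is the modulus of the horizontal variable.

\begin{lemma}\label{lem:test}
There is a smooth real solution $\Phi(y,s)$ of $\pt_s\Phi=A\Phi$ for $0\le s\le1$, rapidly decreasing in $y$, such that
\begin{equation}\label{eq:flat}
|\Phi'|\lesssim y_3\min(1,|y|+s)^6,\qquad|\Phi_3|\lesssim y_3^2\min(1,|y|+s)^6 .
\end{equation}
Moreover, $\pt_3\Phi'(y',0,0)=\nabla'\psi$, where $\psi$ is radial, $\psi=\mathcal O(r^8)$ at the origin, and
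\[
\kappa:=\int_{\R^2}r^{-7}\pt_r\psi\dd y'\ne0 .
\]
\end{lemma}

\begin{proof}
Here $k=|\xi|$. For $\xi\in\R^2$ and $\mu>0$, put
\[
w(y_3)=e^{-ky_3}-\cos\mu y_3+\tfrac k\mu\sin\mu y_3,\qquad e_{\xi,\mu}=e^{i\xi\cdot y'}\bigl(i\xi\,\pt_3w,\;k^2w\bigr).
\]
We have $w(0)=\pt_3w(0)=0$ and $\pt_3^2w(0)=k^2+\mu^2$. The field $e_{\xi,\mu}$ is divergence-free and vanishes on the wall, and $(\Delta+k^2+\mu^2)e_{\xi,\mu}$ is a gradient. For real $\varrho,\tilde\varrho\in C_c^\infty(0,\infty)$ with $\int\tilde\varrho=0$ and $\int\mu^2\tilde\varrho=1$, we put
\[
\Phi=\iint\varrho(k)\tilde\varrho(\mu)\,e^{(k^2+\mu^2)s}e_{\xi,\mu}\dd\xi\dd\mu .
\]
This is a rapidly decreasing backward solution, and
\[
\psi(r)=2\pi\int\varrho(k)J_0(kr)\,k\dd k .
\]
The Taylor coefficients of $e^{(k^2+\mu^2)s}e_{\xi,\mu}$ at $(y,s)=(0,0)$ are polynomials in $\xi$, $k$ and $\mu$. So, if $\int\varrho(k)k^j\dd k=0$ for $0\le j\le J$ with $J$ large, then $\Phi$ and $\psi$ vanish to order $8$ at the origin. This implies \eqref{eq:flat}.

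Write $J_0(\rho)=\sum c_i\rho^{2i}$, where $c_3\neq0$. The change of variable $\rho=kr$ gives
\[
\int_0^\infty r^{-7}\Bigl(J_0(kr)-\sum_{i\le2}c_i(kr)^{2i}-c_3(kr)^6{\bf1}_{\{r<1\}}\Bigr)\dd r=k^6(C-c_3\log k).
\]
By the moment conditions,
\[
\kappa=12\pi\int_0^\infty r^{-7}\psi\dd r=-24\pi^2c_3\int\varrho(k)\,k^7\log k\dd k .
\]
Since $k^7\log k$ is not a polynomial, $\varrho$ can be chosen so that $\kappa\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:half}]
We keep assumption \eqref{eq:hyp}.

\medskip\noindent\emph{First step: testing at a large scale.}
Let $\varphi(x,t)=\Phi(x/R,t/R^2)$, with $R$ large. By \eqref{eq:abs},
\[
\int_0^{R^2}(g,\varphi)\dd t=(a,\varphi(0))+\int_0^{R^2}(f,\varphi)\dd t-(u,\varphi)\big|_{t=R^2}.
\]
The first two terms on the right are $\mathcal O(R^{-7})$ by \eqref{eq:flat}. The last one is $o(R^{-15/2})R^{3/2}$ by \eqref{eq:hyp}. Hence
\begin{equation}\label{eq:zero}
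R^6\int_0^{R^2}(g,\varphi)\dd t\to0\qquad\text{as }R\to\infty.
\end{equation}
For $t\le R^2$ and $\gamma=6$ or $7$, we have
\[
\int_{\R^2}\jb{x'/L}^{-\gamma}\min\bigl(1,(|x'|+L)/R\bigr)^6\dd x'\lesssim L^\gamma R^{2-\gamma}.
\]
So \eqref{eq:gg} and \eqref{eq:flat} give
\begin{equation}\label{eq:dom}
R^6|(g,\varphi)|\lesssim\jb{t}^{-45/8+\epsilon}L^9\lesssim\jb{t}^{-9/8+\epsilon}.
\end{equation}

Now fix $t$ and put $x'=Ry'$. By \eqref{eq:g} and Proposition~\ref{pro:far},
\[
R^7g'\to W\pt_zU,\qquad R^6g_3\to-U\cdot\pt_zU
\]
for $y'\neq0$, in $L^1$ with respect to $z$ with any polynomial weight. The limits are evaluated at $(y',z,t)$. Also $R\varphi'\to z\nabla'\psi$ and $R^2\varphi_3\to-\frac12z^2\Delta'\psi$. The region $|x'|\le1$ is negligible, and elsewhere \eqref{eq:gg} and \eqref{eq:flat} provide an integrable majorant. Therefore
\begin{equation}\label{eq:lim}
R^6(g,\varphi)\to\iint\Bigl(z\,W\pt_zU\cdot\nabla'\psi+\frac{z^2}2\,U\cdot\pt_zU\,\Delta'\psi\Bigr)\dd y'\dd z .
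\end{equation}

\medskip\noindent\emph{Second step: the sign.}
Let $e=y'/r$ and $\mathcal M=\int_0^zM$. From the expression of $h$,
\[
2\pi U=r^{-3}\bigl(2(M\cdot e)e-(M\cdot e^\perp)e^\perp\bigr),\qquad2\pi W=3r^{-4}\mathcal M\cdot e .
\]
The angular means of $4\pi^2W\pt_zU\cdot e$ and of $4\pi^2U\cdot\pt_zU$ are $3r^{-7}\mathcal M\cdot\pt_zM$ and $\frac52r^{-6}M\cdot\pt_zM$. Moreover, $\int r^{-6}\Delta'\psi\dd y'=6\kappa$. So the limit in \eqref{eq:lim} equals $\kappa Q(t)/4\pi^2$, where
\[
Q=\int_0^\infty\Bigl(3z\,\mathcal M+\frac{15}2z^2M\Bigr)\cdot\pt_zM\dd z .
\]
By \eqref{eq:zero}, \eqref{eq:dom} and dominated convergence, $\int_0^\infty Q\dd t=0$.

Put $P(t)=\int_0^\infty z\ell\dd z$. Inserting $M=I+\ell$ and integrating by parts, we find
\[
Q=-21\,I\cdot P-\frac{21}2\int_0^\infty z|\ell|^2\dd z-\frac32\Bigl|\int_0^\infty\ell\dd z\Bigr|^2 .
\]
By \eqref{eq:ell}, $\frac{\rm d}{{\rm d}t}P=-I$ and $P(0)=0$. By \eqref{eq:ll}, $P(t)\to0$ as $t\to+\infty$. So $I\cdot P=-\frac12\frac{\rm d}{{\rm d}t}|P|^2$ has zero integral, and
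\[
\frac{21}2\int_0^\infty\!\!\!\int_0^\infty z|\ell|^2\dd z\dd t+\frac32\int_0^\infty\Bigl|\int_0^\infty\ell\dd z\Bigr|^2\dd t=0 .
\]
We conclude that $\ell\equiv0$, and hence that $I(t)=0$ for all $t$.

\medskip\noindent\emph{Third step: small times.}
By \eqref{eq:F}, the function $\overline{\cS F'}+\chi\overline{a'}$ solves the Dirichlet heat equation on the half-line, with datum $\overline{a'}$ and source $\overline{f'}-\pt_z\overline{u_3u'}$. Its integral in $z$ equals $I(t)$, because $\int_\Omega a'=0$. With $e_t(z)=\operatorname{erf}(z/2\sqrt t)$, this gives
\[
I(t)=\int_0^\infty\overline{a'}\,(e_t-1)\dd z+\int_0^t\!\!\int_0^\infty\Bigl(\overline{f'}\,e_{t-\tau}+\overline{u_3u'}\,\pt_ze_{t-\tau}\Bigr)\dd z\dd\tau .
\]
As $t\to0$, the first term is $-t\,\pt_z\overline{a'}(0)+\mathcal O(t^{3/2})$. The term containing $f$ is exponentially small, because $\overline{f'}$ has zero integral and vanishes near $z=0$. The last term is $\mathcal O(t^{3/2})$, because $|\overline{u_3u'}|\le z\|\nabla u\|_2^2$. By \eqref{eq:shear}, $I(t)\ne0$ for small $t>0$. This contradicts the second step, so \eqref{eq:hyp} is impossible.
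\end{proof}

\end{document}
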